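\documentclass[10pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumerate,stmaryrd,hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{stm}{Statement}
\newtheorem{defn}[thm]{Definition}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}

\title{Convergence to traveling waves for nonconvex Hamilton--Jacobi equations in the plane}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The purpose of this paper is to determine the large time behavior of periodic and almost periodic viscosity solutions of $\partial_tu+H(\nabla u)=0$ in two space dimensions. We ask that $H$ be real analytic, and nothing else: no convexity, coercivity or nondegeneracy is assumed. Every such solution converges uniformly to a traveling wave of velocity $\nabla H(0)$. Both restrictions are needed, since convergence to a traveling wave fails for a $C^\infty$ Hamiltonian in dimension two and for a polynomial one in dimension three. We also find a necessary and sufficient condition for all periodic solutions in the plane to become flat. It is not genuine nonlinearity: there is a coercive polynomial, affine on no segment, whose equation has compactly supported standing waves.
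\end{abstract}

\tableofcontents

\section{Introduction}
The \emph{Hamilton--Jacobi equation} with a Hamiltonian that depends on the momentum alone,
\begin{equation}\label{eq:HJ}
\left\{\begin{aligned}
\partial_tu+H(\nabla u)&=0 &&\text{in }(0,\infty)\times\R^d,\\
u(0,\cdot)&=u_0 &&\text{on }\R^d,
\end{aligned}\right.
\end{equation}
is satisfied by the value function of a translation invariant zero-sum differential game \cite{ES84}, and by the height of an interface whose growth rate depends on its slope. In neither interpretation does $H$ have to be convex. Our aim is to describe what becomes of a periodic or almost periodic datum $u_0$ as $t\to\infty$, for an arbitrary real analytic $H$ on $\R^2$. As far as we know, convergence with no structural condition on $H$ had been proved only for $d=1$.

The subject goes back to Lax \cite{Lax57}, who proved the decay of periodic solutions of a convex conservation law in one dimension. For convex Hamiltonians $H(x,p)$ on the torus, convergence to a stationary solution was obtained by Namah and Roquejoffre \cite{NR99} under a sign condition and by Fathi \cite{Fat98} under strict convexity; see also \cite{DS06}. The corresponding question on the Wasserstein space is studied in \cite{BZ26}. Barles and Souganidis \cite{BS00}, and later Barles, Ishii and Mitake \cite{BIM13}, replaced strict convexity by weaker inequalities on $H$, which admit some nonconvex examples. Hypotheses of this kind are designed to exclude traveling waves, which already occur when $H$ is linear.

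For equation \eqref{eq:HJ} it is natural to allow traveling waves as limits, and two questions arise. Does every periodic solution converge to one? When is its profile necessarily constant? The closest results known to us are those of Panov. For $d=1$ and any continuous $H$, he proved that periodic solutions converge to traveling waves, and that almost periodic ones become flat under a nondegeneracy condition \cite{Pan20}. In higher dimensions he proved the latter for convex nondegenerate $H$ \cite{Pan17}.

For scalar conservation laws, the second question is understood in every dimension: the only obstruction is linear degeneracy of the flux \cite{CF99,Pan13}. Genuine nonlinearity also makes bounded families of entropy solutions compact \cite{Tar79,LPT94}. When $d=1$ these results apply to $\partial_xu$, so one may expect that solutions of \eqref{eq:HJ} become flat, and have compact gradients, whenever $H$ is affine on no segment. For $d\ge2$, however, $\nabla u$ solves a system, and neither the scalar theory nor the Hopf--Lax formula is available. We refer to Evans \cite{Eva10} for the difficulties caused by the lack of convexity.

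In the present work we answer both questions in the plane, and show that the answer to the first becomes negative if either the analyticity or the restriction $d=2$ is dropped. The expectation just described turns out to be false. The results are listed in Section \ref{sec:main}. We obtain no rate of convergence, and for $d\ge3$ we answer the second question only when the graph of $H$ lies, near the origin, on one side of its tangent plane.

Let us explain the argument, assuming $H(0)=0$ and $\nabla H(0)=0$. A nonconvex equation need not have a classical characteristic through a given point. It does have one, for all earlier times, through a point where the solution touches a translate of itself with a quadratic error (Lemma \ref{lem:contact}). This is a propagation of maxima in the sense of Bony \cite{Bon69}; see \cite{BDL01} for viscosity versions. We apply it on the $\omega$-limit set, where, by a principle of Dafermos and Slemrod \cite{DS73}, the evolution is an isometry. There the points of maximum and minimum stand still. If the rest of the solution moves, we find a family of characteristics with nonzero velocities that stay away from these points (Proposition \ref{prop:rays}). In the plane this forces $H$ to vanish on a line, and the \L ojasiewicz inequality shows that $\nabla H$ varies along that line. The variation produces a shear, which is incompatible with any motion (Lemma \ref{lem:shear}). This occupies Section \ref{sec:conv}. In Section \ref{sec:decay} we decide when nonconstant profiles exist, and Section \ref{sec:speeds} contains the counterexamples to convergence.

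\section{Preliminaries}\label{sec:prelim}
For the theory of viscosity solutions we refer to \cite{CL83,Bar94}. Here we fix the notation, state the known results that we use, and introduce two lemmas.

\begin{itemize}
\item Points of $\R^{1+d}$ are written $X=(t,x)$, slopes are written $P=(a,q)$, and $G(P):=a+H(q)$. A \emph{supergradient} of $u$ at $X$ is the gradient at $X$ of a $C^1$ function that touches $u$ from above there; \emph{subgradients} are defined by touching from below. A continuous $u$ is a subsolution if $G\le0$ at its supergradients, and a supersolution if $G\ge0$ at its subgradients. The same words are used for functions of $x$ alone, regarded as independent of $t$.

\item For bounded uniformly continuous $u_0$, problem \eqref{eq:HJ} has a unique solution that is bounded and uniformly continuous on bounded time intervals. If $u$ is a subsolution and $v$ a supersolution in this class, then $\sup_x(u-v)(t,x)$ is nonincreasing in $t$. Lipschitz data give Lipschitz solutions. Subsolutions and supersolutions are stable under uniform limits. A continuous supremum of subsolutions is a subsolution, and a continuous infimum of supersolutions is a supersolution.

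\item \emph{Quasi-periodic functions.} Let $\T^m=\R^m/\Z^m$, and let $A:\R^d\to\R^m$ be a linear map whose image is dense in $\T^m$. For $\theta\in\T^m$ and $x\in\R^d$ we abbreviate $\theta+Ax$ to $\theta+x$. The \emph{restriction of $v\in C(\T^m)$ to the leaf through $\theta$} is the function $x\mapsto v(\theta+x)$. The periodic case is $m=d$, $A=\mathrm{id}$. Every trigonometric polynomial on $\R^d$ is such a restriction, with $v$ smooth: take as rows of $A$ a basis of the group generated by its frequencies. \emph{Almost periodic} functions are the uniform limits of trigonometric polynomials.

\item Let $(S_tv)(\theta)$ be the value at $(t,0)$ of the solution with datum $x\mapsto v(\theta+x)$. That solution is then $(t,x)\mapsto(S_tv)(\theta+x)$. The semigroup $S_t$ preserves order, and commutes with the addition of constants and with the translations of $\T^m$. Hence it is nonexpansive on $C(\T^m)$ and does not increase Lipschitz constants.

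\item For $c\in\R^d$, let $\Gamma_c$ be the closure in $\T^m$ of $\{sAc:s\in\R\}$. It is a subgroup, and each of the half-lines $s\ge0$, $s\le0$ is dense in it. Every half-space of $\R^d$ has dense image in $\T^m$. Indeed, finitely many $\R^d$-translates of a nonempty open set cover $\T^m$, so that set meets the image of every large enough ball.

\item A subspace of $\R^d$ is \emph{rational} if it is spanned by integer vectors. For $Z\subset\R^d$, we let $\mathcal T(Z)$ be the set of limits of $p_n/|p_n|$, where $p_n\in Z\setminus\{0\}$ and $p_n\to0$.

\item \emph{Analytic functions} \cite{Loj65}. If $K$ is real analytic near a critical point $q$, the \L ojasiewicz inequality states that $|K(p)-K(q)|^\vartheta\le C|\nabla K(p)|$ near $q$, for some $C>0$ and $\vartheta\in(0,1)$. In particular, $K=K(q)$ at all critical points near $q$. The curve selection lemma states that if $b$ is in the closure of a semianalytic set $E$, there is a real analytic curve $\sigma$ with $\sigma(0)=b$ and $\sigma(s)\in E$ for small $s>0$.
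\end{itemize}

\subsection{Assumptions on the Hamiltonian}
We always suppose $H\in C^1(\R^d)$; analyticity is mentioned where it is needed. If $u$ solves \eqref{eq:HJ}, then $u(t,x+t\nabla H(0))+tH(0)$ solves the equation with Hamiltonian $H(p)-H(0)-\nabla H(0)\cdot p$. Unless we say otherwise, we therefore assume
\begin{equation}\label{eq:norm}
H(0)=0,\qquad\nabla H(0)=0,
\end{equation}
and we put $Z:=\{p\in\R^d:H(p)=0\}$. Data of the form $p_0\cdot x+u_0(x)$ are covered by passing to $H(p_0+\cdot)$.

\emph{Examples.} \emph{1.} For $H(p)=p_1p_2$, every continuous function of $x_1$ alone is a stationary solution.

\emph{2.} The following polynomial will be used several times:
\begin{equation}\label{eq:Hstar}
H_*(p)=\big(|p|^2-2p_1\big)^2\big(|p|^2-2p_2\big)^2,\qquad p\in\R^2.
\end{equation}
It is coercive, and its restriction to every line has degree eight. Its zero set consists of two circles that cross at the origin.

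\subsection{Standing waves and decay}
A \emph{standing wave} is a continuous viscosity solution of $H(\nabla V)=0$ in $\R^d$. Before the normalization \eqref{eq:norm}, it corresponds to the traveling wave $V(x-t\nabla H(0))-tH(0)$. We say that $H$ has the \emph{decay property} if, for every continuous $\Z^d$-periodic $u_0$, the solution of \eqref{eq:HJ} converges uniformly to a constant.

\begin{defn}
Let $B\ne\{0\}$ be a subspace of $\R^d$. We say that $Z$ \emph{surrounds the origin in $B$} if for every $\xi\in B\setminus\{0\}$ there is $n\in\mathcal T(Z\cap B)$ with $n\cdot\xi>0$.
\end{defn}

\subsection{Propagation of contact}
A vector $n\neq0$ is a \emph{proximal normal} to a set $E$ at $X\in E$ if, for some $\delta>0$, the open ball with center $X+\delta n$ and radius $\delta|n|$ misses $E$. The first lemma is the case of a constant vector field in the invariance theorem of Bony \cite{Bon69} and Brezis \cite{Bre70}.

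\begin{lemma}\label{lem:bony}
Let $E$ be a relatively closed subset of an open set $O$ of a Euclidean space. Suppose $\xi\cdot n\le0$ for every proximal normal $n$ to $E$. If $X\in E$, $s\ge0$ and the segment $[X,X+s\xi]$ lies in $O$, then it lies in $E$.
\end{lemma}

\begin{lemma}\label{lem:contact}
Let $u$ be a subsolution and $v$ a supersolution in an open set $O\subset\R^{1+d}$. Suppose that, for some $P=(a,q)$ and $C>0$,
\begin{equation}\label{eq:contact}
u(X)-v(Y)\le P\cdot(X-Y)+C|X-Y|^2,\qquad X,Y\in O,
\end{equation}
and that $u(X_0)=v(X_0)$. Put $\nu=(1,\nabla H(q))$. Then $a+H(q)=0$, and
\[
u(X_0-s\nu)=v(X_0-s\nu)=u(X_0)-s\,P\cdot\nu
\]
for every $s\ge0$ such that $[X_0,X_0-s\nu]\subset O$.
\end{lemma}

Both lemmas are proved in the Appendix.

\section{Main statements}\label{sec:main}
The paper has three main results. In the first one we do not assume \eqref{eq:norm}.

\begin{stm}
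(Theorem \ref{thm:conv}) Let $H$ be real analytic on $\R^2$ and let $u_0$ be almost periodic. There is an almost periodic $V$ such that the solution of \eqref{eq:HJ} satisfies
\[
\lim_{t\to\infty}\ \sup_{x\in\R^2}\big|u(t,x)+tH(0)-V(x-t\nabla H(0))\big|=0.
\]
\end{stm}

\begin{stm}
(Theorem \ref{thm:plane}) Let $d=2$, and let $H$ satisfy \eqref{eq:norm} and be real analytic near the origin. The decay property fails if and only if one of the following holds:
\begin{enumerate}
\item[(L)] $H$ vanishes near the origin on a rational line;
\item[(W)] $H\ge0$ near the origin or $H\le0$ near the origin, and $Z$ surrounds the origin in $\R^2$.
\end{enumerate}
In particular it fails for $H_*$, which is affine on no segment.
\end{stm}

\begin{stm}
(Theorem \ref{thm:speeds}) There are a $C^\infty$ Hamiltonian on $\R^2$ and a polynomial Hamiltonian on $\R^3$, for each of which some Lipschitz periodic solution converges to no traveling wave, of any velocity.
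\end{stm}

\section{Convergence in the plane}\label{sec:conv}
In this section $v_0$ is a Lipschitz function on $\T^m$. The dimension $d$ is arbitrary until Section \ref{sub:shear}.

\subsection{The limit set}
Let $\Omega$ be the set of uniform limits of $S_{t_n}v_0$ with $t_n\to\infty$. Constants are solutions, so the orbit of $v_0$ is bounded, and it is equi-Lipschitz. Hence $\Omega$ is nonempty, compact and equi-Lipschitz, and $S_t\Omega=\Omega$. We denote by $L$ a Lipschitz constant for the restrictions of its elements to the leaves. The next lemma is the argument of \cite{DS73}.

\begin{lemma}\label{lem:omega}
\begin{enumerate}[(i)]
\item If $\Phi$ is continuous on $\Omega\times\Omega$, $v,v'\in\Omega$, and $\Phi(S_tv,S_tv')$ is monotone in $t\ge0$, then it is constant.
\item $S_t$ extends to a group $(S_t)_{t\in\R}$ of isometries of $\Omega$. The forward orbit and the backward orbit of each $v\in\Omega$ are both dense in $\Omega$.
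\end{enumerate}
\end{lemma}

\begin{proof}
Given $v,v'\in\Omega$, choose $t_n,t_n'\to\infty$ with $S_{t_n}v_0\to v$, $S_{t_n'}v_0\to v'$ and $s_n:=t_n'-t_n\to\infty$. Since $S_{s_n}$ is nonexpansive, $S_{s_n}v\to v'$. So forward orbits are dense.

Take $v'=v$. Then $S_{s_n}$ converges to the identity on the forward orbit of $v$, and therefore on $\Omega$. This proves (i). With $\Phi(v,v')=\|v-v'\|_\infty$ we see that $S_t$ is an isometry of $\Omega$ onto itself. Finally, $S_{s_n}v\to v'$ implies $S_{-s_n}v'\to v$.
\end{proof}

Fix an element $v_1\in\Omega$ and set
\begin{equation}\label{eq:entire}
u(t,\theta):=(S_tv_1)(\theta),\qquad t\in\R.
\end{equation}
On each leaf, $u$ is a bounded Lipschitz solution in all of $\R^{1+d}$. If $u$ does not depend on $t$, then $\Omega=\{v_1\}$ and $S_tv_0\to v_1$. This is what we have to prove.

By Lemma \ref{lem:omega}, the numbers $\alpha:=\max v$ and $\beta:=\min v$ are the same for all $v\in\Omega$. Define the Lipschitz functions
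\[
\overline v(\theta):=\max_{v\in\Omega}v(\theta)=\sup_{t\in\R}u(t,\theta),\qquad
\underline v(\theta):=\min_{v\in\Omega}v(\theta)=\inf_{t\in\R}u(t,\theta).
\]
On each leaf, $\overline v$ is a subsolution and $\underline v$ is a supersolution.

\begin{lemma}\label{lem:M}
The sets $M^+:=\{v=\alpha\}$ and $M^-:=\{v=\beta\}$ do not depend on $v\in\Omega$. In particular, $M^+=\{\overline v=\alpha\}$ and $M^-=\{\underline v=\beta\}$.
\end{lemma}

\begin{proof}
Suppose $v(\theta)=\alpha$. On the leaf through $\theta$, apply Lemma \ref{lem:contact} with $P=0$ to the solution $S_tv$ and the constant $\alpha$. By \eqref{eq:norm}, $\nu=(1,0)$, so $(S_tv)(\theta)=\alpha$ for all $t\le0$. The backward orbit is dense, so every element of $\Omega$ equals $\alpha$ at $\theta$. For $M^-$, use the constant $\beta$ as the subsolution.
\end{proof}

\subsection{Characteristics of a moving limit}

\begin{prop}\label{prop:rays}
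Suppose that the function $u$ in \eqref{eq:entire} depends on $t$. Then there is $\mu_0>0$ such that, for each $\mu\in(0,\mu_0)$, there is $q\in\R^d$ with
\begin{equation}\label{eq:q}
|q|\le L,\qquad H(q)=q\cdot\nabla H(q)=-\mu.
\end{equation}
Moreover, for $c=\nabla H(q)\neq0$, some coset of $\Gamma_c$ misses $M^+$ and some coset of $\Gamma_c$ misses $M^-$.
\end{prop}

\begin{proof}
For $(\tau,z)\in\R^{1+d}$, let
\[
w(\tau,z):=\max_{\theta\in\T^m}\big[u(t+\tau,\theta+z)-u(t,\theta)\big].
\]
The right-hand side is nonincreasing in $t$ by comparison, so it is independent of $t\in\R$ by Lemma \ref{lem:omega}(i). The function $w$ is bounded and continuous, and $w(0,z)\le L|z|$. If $w(\tau,0)\le0$ for all $\tau>0$, then $u$ is nonincreasing in $t$, hence independent of $t$ by the same lemma. So $3\delta:=w(\tau_0,0)>0$ for some $\tau_0>0$.

Choose $\Lambda>0$ with $L^2/(4\Lambda)\le\delta$, put $\mu_0=\delta/\tau_0$, and let $0<\mu<\mu_0$. The function
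\[
w(\tau,z)-\mu\tau-\Lambda|z|^2
\]
attains its maximum on $[0,\infty)\times\R^d$. It exceeds $2\delta$ at $(\tau_0,0)$ and is at most $\delta$ where $\tau=0$. So the maximum is attained at a point $W=(\tau,z)$ with $\tau>0$. Let $q=2\Lambda z$ and $P=(\mu,q)$. Then
\begin{equation}\label{eq:wtouch}
w(W+Y)\le w(W)+P\cdot Y+C|Y|^2
\end{equation}
holds with $C=\Lambda$ for $|Y|<\tau$. Since $w$ is bounded, it holds for all $Y$ with a larger $C$.

Pick $\theta$ such that $u(\tau,\theta+z)-u(0,\theta)=w(W)$, and let $U(t,x):=u(t,\theta+x)$. By the definition of $w$ and \eqref{eq:wtouch},
\[
\big[U(X+W)-w(W)\big]-U(Y)\le P\cdot(X-Y)+C|X-Y|^2,\qquad X,Y\in\R^{1+d},
\]
with equality at $X=Y=0$. Lemma \ref{lem:contact} gives $\mu+H(q)=0$ and, with $\nu=(1,c)$,
\[
U(-s\nu)=U(0)-sP\cdot\nu,\qquad U(W-s\nu)=U(W)-sP\cdot\nu,\qquad s\ge0.
\]
As $U$ is bounded, $0=P\cdot\nu=\mu+q\cdot c$. Also, $P$ is a subgradient of $U$ at $0$ and a supergradient of $U$ at $W$. This gives $|q|\le L$, completing \eqref{eq:q}. Since $P\ne0$, it also gives $U(0)<\alpha$ and $U(W)>\beta$.

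Suppose that $\theta+\Gamma_c$ contains a point $\theta^*\in M^+$. Take $s_n\ge0$ with $\theta-s_nc\to\theta^*$. By Lemma \ref{lem:M}, $u(-s_n,\theta^*)=\alpha$ for every $n$. By equicontinuity, $U(0)=u(-s_n,\theta-s_nc)\to\alpha$, a contradiction. In the same way, $\theta+z+\Gamma_c$ misses $M^-$.
\end{proof}

\begin{remark}
The proposition already gives convergence, in any dimension, if the set $\{H(q):H(q)=q\cdot\nabla H(q)\}$ contains no interval $(-\mu_0,0)$. By Euler's identity, this covers every $C^1$ Hamiltonian that is positively homogeneous of degree greater than one, such as an indefinite quadratic form. $\sslash$
\end{remark}

\subsection{Lines of zeros and shear}\label{sub:shear}
Now let $d=2$. For $c\ne0$, define
\begin{equation}\label{eq:Fpm}
F^+(\theta):=\max_{\gamma\in\Gamma_c}\overline v(\theta+\gamma),\qquad
F^-(\theta):=\min_{\gamma\in\Gamma_c}\underline v(\theta+\gamma).
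\end{equation}
We have $F^+=\alpha$ on $M^+$, and $F^+<\alpha$ on any coset of $\Gamma_c$ that misses $M^+$. The analogous statement holds for $F^-$. Hence, for the velocities $c$ of Proposition \ref{prop:rays}, neither $F^+$ nor $F^-$ is constant.

\begin{lemma}\label{lem:line}
Suppose that neither $F^+$ nor $F^-$ is constant, and let $e$ be a unit vector orthogonal to $c$. Then $H(se)=0$ for all small $|s|$.
\end{lemma}

\begin{proof}
Let $\theta\in M^+$ and $f(y):=F^+(\theta+ye)$. Because $d=2$, we have $F^+(\theta+x)=f(e\cdot x)$, and this function of $x$ is a subsolution, being a supremum of subsolutions. Half-planes have dense image in $\T^m$, so there are $y_-<0<y_+$ with $f(y_\pm)<\alpha=f(0)$. For small $|s|$, the function $f(y)-sy$ then has a local maximum in $(y_-,y_+)$, which gives $H(se)\le0$. The same argument with $F^-$ gives $H(se)\ge0$.
\end{proof}

\begin{lemma}\label{lem:shear}
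Let $c$ be parallel to $e_2$. Suppose that $H(p,0)=0$ for all $p\in\R$, that $k(p):=\partial_2H(p,0)$ is constant on no interval, and that $F^+$ is not constant. Then $u$ does not depend on $t$.
\end{lemma}

\begin{proof}
Write $\Gamma=\Gamma_c$.

\emph{\underline{Step 1.}} On each leaf, a $\Gamma$-invariant continuous function depends on $x_1$ alone. Since $H(p,0)=0$, such a function is fixed by $S_t$. Comparing $u$ with the $\Gamma$-invariant function $\max_{\gamma\in\Gamma}u(t_0,\cdot+\gamma)$ for $t\ge t_0$, we find that $\max_{\gamma\in\Gamma}u(t,\theta+\gamma)$ is nonincreasing in $t$. Likewise, the minimum is nondecreasing. By Lemma \ref{lem:omega}(i),
\begin{equation}\label{eq:conserved}
\max_{\gamma\in\Gamma}u(t,\theta+\gamma)=F^+(\theta),\qquad
\min_{\gamma\in\Gamma}u(t,\theta+\gamma)=F^-(\theta),\qquad t\in\R.
\end{equation}

\emph{\underline{Step 2.}} Fix $\theta$ and put $f^\pm(y):=F^\pm(\theta+ye_1)$. These functions are $L$-Lipschitz.

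\emph{Claim.} If $I$ is an open interval of length $\ell$ on which $f^+-f^->2L\ell$, then $f^+$ is convex on $I$ and $f^-$ is concave on $I$.

\emph{Proof of the Claim.} Suppose $f^+$ is not convex on $I$. Then there is an open interval $J$ such that, for each $p\in J$, the function $f^+(y)-py$ has a local maximum at some $y_p\in I$. By \eqref{eq:conserved}, there is $\gamma_p\in\Gamma$ with $u(0,\theta+\gamma_p+y_pe_1)=f^+(y_p)$. In a slab of $\R^{1+2}$ around the plane $x_1=y_p$, we have
\[
u(t,\theta+\gamma_p+x)\le f^+(x_1)\le f^+(y_p)+p(x_1-y_p),
\]
with equality at $t=0$, $x=y_pe_1$. The right-hand side is a solution. Lemma \ref{lem:contact} applies with $P=(0,p,0)$ and $\nu=(1,0,k(p))$, and gives
\begin{equation}\label{eq:crest}
u\big(-s,\ \theta+y_pe_1+\gamma_p-sk(p)e_2\big)=f^+(y_p),\qquad s\ge0.
\end{equation}

Let $\delta>0$, and let $g_1,\dots,g_n$ be a $\delta$-net of $\Gamma$. The set $k(J)$ is a nondegenerate interval, hence uncountable. So we can choose $p_1,\dots,p_n\in J$ such that $k(p_1),\dots,k(p_n)$ are linearly independent over the countable field generated by the coordinates of $Ae_2$. Then the curve
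\[
s\mapsto\big(-sk(p_1)Ae_2,\dots,-sk(p_n)Ae_2\big),\qquad s\ge0,
\]
is dense in $\Gamma^n$. Indeed, its closure is a subgroup. If a character, given by $l_1,\dots,l_n\in\Z^m$, is trivial on it, then $\sum_jk(p_j)\,l_j\cdot Ae_2=0$. Hence every $l_j\cdot Ae_2$ vanishes, and the character is trivial on $\Gamma^n$.

There is thus a single $s\ge0$ for which $\gamma_{p_j}-sk(p_j)e_2$ is within $\delta$ of $g_j$, for every $j$. Let $y\in I$ and $\gamma\in\Gamma$, and take $j$ such that $g_j$ is within $\delta$ of $\gamma$. By \eqref{eq:crest},
\[
u(-s,\theta+ye_1+\gamma)\ge f^+(y_{p_j})-L\ell-C\delta\ge f^+(y)-2L\ell-C\delta,
\]
where $C$ depends only on the Lipschitz constant of $v_0$. We minimize over $\gamma$, use \eqref{eq:conserved}, and let $\delta\to0$. This gives $f^-(y)\ge f^+(y)-2L\ell$, contrary to the hypothesis. The proof for $f^-$ is symmetric, with the affine function as the subsolution. The Claim is proved.

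\emph{\underline{Step 3.}} Suppose that $F^+-F^-$ has a positive maximum, and let $\theta$ be a point where it is attained. By the Claim, $f^+-f^-$ is convex near each of its points of maximum, and therefore constant there. The set of these points is open and closed, so $f^+-f^-$ is a positive constant on $\R$. By the Claim again, $f^+$ is convex on $\R$. Being bounded, it is constant. Then $F^+$ is constant on the leaf through $\theta$, which is dense. This contradicts the hypothesis.

Hence $F^+=F^-$, and \eqref{eq:conserved} gives $u(t,\cdot)=F^+$ for all $t$.
\end{proof}

\subsection{The convergence theorem}

\begin{thm}\label{thm:conv}
Let $H$ be real analytic on $\R^2$ and satisfy \eqref{eq:norm}. For every almost periodic $u_0$, the solution of \eqref{eq:HJ} converges uniformly on $\R^2$, as $t\to\infty$, to an almost periodic standing wave.
\end{thm}

\begin{proof}
The semigroup is nonexpansive, so the set of data for which the conclusion holds is closed under uniform limits. We may therefore suppose that $u_0$ is the restriction to a leaf of a Lipschitz function $v_0$ on $\T^m$. It suffices to show that the function $u$ in \eqref{eq:entire} does not depend on $t$. Suppose that it does; in particular, $H\not\equiv0$.

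For each small $\mu>0$, Proposition \ref{prop:rays} provides a point $q_\mu$. By Lemma \ref{lem:line} and analyticity, $H$ vanishes on the whole line orthogonal to $\nabla H(q_\mu)$. But $H$ vanishes on only finitely many lines through the origin, since the first nonzero homogeneous term of its Taylor series vanishes on each of them. So there is a sequence $\mu_n\to0$ for which the line is the same and $q^n:=q_{\mu_n}$ converges to some $q$. After a rotation of $\R^2$, which only changes $A$ and $H$, the line is the $p_1$-axis. Then
\[
H(p)=p_2K(p)
\]
with $K$ real analytic, and $\partial_1H(q^n)=0$.

Since $H(q^n)=-\mu_n\ne0$, both $q^n_2$ and $K(q^n)$ are nonzero. From $\partial_1H=p_2\partial_1K$ we get $\partial_1K(q^n)=0$. Identity \eqref{eq:q} now reads
\[
q^n_2K(q^n)=q^n_2\,\partial_2H(q^n)=q^n_2K(q^n)+(q^n_2)^2\,\partial_2K(q^n),
\]
so $\partial_2K(q^n)=0$ as well. The $q^n$ are thus critical points of $K$. By the \L ojasiewicz inequality, $K(q^n)=K(q)$ for large $n$. Hence $K(q)\ne0$, and $q^n_2=-\mu_n/K(q)\to0$.

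It follows that the function $k=\partial_2H(\cdot,0)=K(\cdot,0)$ satisfies $k(q_1)\neq0$, whereas $k(0)=0$ by \eqref{eq:norm}. Being analytic, $k$ is constant on no interval. Lemma \ref{lem:shear} shows that $u$ does not depend on $t$, which is a contradiction.
\end{proof}

\section{Existence of nonconstant standing waves}\label{sec:decay}
In this section all data are periodic, so $m=d$ and $A=\mathrm{id}$. We will use the fact that $V$ is a standing wave for $H$ if and only if $-V$ is one for $p\mapsto-H(-p)$.

\subsection{Reduction to the stationary equation}

\begin{prop}\label{prop:reduce}
Let $d\ge1$. The decay property fails if and only if there is a nonconstant periodic standing wave.
\end{prop}

\begin{proof}
Only the direct implication needs proof. If decay fails, then by nonexpansiveness it fails for a Lipschitz datum $v_0$. In the notation of Section \ref{sec:conv}, $\alpha>\beta$, so $M^+$ and $M^-$ are disjoint. By Lemma \ref{lem:M}, for small $\eta>0$ the sets $\{\overline v>\alpha-\eta\}$ and $\{\underline v<\beta+\eta\}$ are disjoint too. Therefore
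\[
f:=\max\{\overline v-\alpha+\eta,\,0\}\ \le\ \min\{\underline v-\beta,\,\eta\}=:g.
\]
Here $f$ is a Lipschitz subsolution and $g$ is a supersolution. So $S_tf$ is nondecreasing in $t$, stays below $g$, and converges uniformly to a standing wave $V$ with $f\le V\le g$. Finally, $V\ge\eta$ on $M^+$ and $V\le0$ on $M^-$.
\end{proof}

\subsection{Hamiltonians of one sign}

\begin{thm}\label{thm:onesign}
Let $d\ge1$. Suppose that $H$ is real analytic near the origin, and that either $H\ge0$ or $H\le0$ there. The decay property fails if and only if $Z$ surrounds the origin in some rational subspace $B\ne\{0\}$.
\end{thm}

\begin{proof}
We may suppose that $H\ge0$ on a ball $\{|p|\le r_0\}$.

\emph{Necessity.} Let $V$ be a nonconstant periodic standing wave, and let $M\subsetneq\T^d$ be its set of maxima. The subspace $N:=\{\xi:M+\R\xi=M\}$ is the Lie algebra of a closed subgroup of $\T^d$, so it is rational. Hence $B:=N^\perp$ is rational, and it is nonzero because $M\ne\T^d$. The function $f(x):=\sup_{\xi\in N}V(x+\xi)$ is a continuous $N$-invariant subsolution. As $N$ projects onto a compact subgroup, the set of maxima of $f$ is again $M$.

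Let $E$ be the set of maxima of $f|_B$, and let $n\in B$ be a proximal normal to $E$ in $B$, at a point $x_1$. Take $\delta>0$ so small that the closed ball of $B$ with center $x_1+\delta n$ and radius $\delta|n|$ meets $E$ only at $x_1$. Put
\[
\varphi(x)=\delta^2|n|^2-|x-x_1-\delta n|^2,\qquad x\in B,
\]
and let $x_\varepsilon$ maximize $f+\varepsilon\varphi$ on $B$. Comparison with $x_1$ shows that $\varphi(x_\varepsilon)\ge0$ and $f(x_\varepsilon)\to\max f$ as $\varepsilon\to0$. Hence $x_\varepsilon\to x_1$. Extending $\varphi$ to an $N$-invariant function, we see that $p_\varepsilon:=-\varepsilon\nabla\varphi(x_\varepsilon)\in B$ is a supergradient of $f$. So $H(p_\varepsilon)\le0$, and $p_\varepsilon\in Z$ for small $\varepsilon$. Since $\nabla\varphi(x_1)=2\delta n$, we obtain
\begin{equation}\label{eq:normals}
-n/|n|\in\mathcal T(Z\cap B).
\end{equation}

If $Z$ does not surround the origin in $B$, there is $\xi\in B\setminus\{0\}$ whose scalar product with every element of $\mathcal T(Z\cap B)$ is nonnegative. By \eqref{eq:normals} and Lemma \ref{lem:bony}, $E+s\xi\subset E$ for $s\ge0$. Then $M+s\xi\subset M$ for $s\ge0$, and so $M+\Gamma_\xi=M$. This means that $\xi\in N\cap B=\{0\}$, a contradiction.

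\emph{Sufficiency.} By compactness of the unit sphere, there are $n_1,\dots,n_l\in\mathcal T(Z\cap B)$ such that every $\xi\in B\setminus\{0\}$ satisfies $n_j\cdot\xi>0$ for some $j$. The polytope
\[
\Pi:=\{x\in B:\ n_j\cdot x<1,\ j=1,\dots,l\}
\]
is therefore bounded. Let $D$ be an open ball of $B$ that contains $\overline\Pi$.

Fix $n=n_j$. The set of pairs $(r,\omega)$ with $r>0$ small, $\omega\in B$, $|\omega|=1$ and $H(r\omega)=0$ is semianalytic, and $(0,n)$ is in its closure. The curve selection lemma gives an analytic curve $\sigma:[0,s_0]\to Z\cap B$ with $\sigma(0)=0$, $|\sigma|\le r_0$ and
\[
\sigma'(s)=s^{\kappa-1}\zeta(s),
\]
where $\kappa\ge1$ is an integer, $\zeta$ is analytic, and $\zeta(0)$ is a positive multiple of $n$. As in Hopf's formula \cite{Hop65}, we take an envelope of affine solutions:
\[
f_j(x):=\min_{0\le s\le s_0}\Big[\sigma(s)\cdot(x-n)+\frac{\Lambda s^{\kappa+1}}{\kappa+1}\Big],\qquad x\in D.
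\]
The derivative in $s$ of the bracket is $s^{\kappa-1}\big(\zeta(s)\cdot(x-n)+\Lambda s\big)$. For large $\Lambda$, the second factor is strictly increasing in $s$, for all $x\in D$. So the minimizer $s(x)$ is unique, hence continuous, and $f_j$ is of class $C^1$ with $\nabla f_j(x)=\sigma(s(x))\in Z$. Moreover $f_j\le0$, with equality if and only if $s(x)=0$, that is, if and only if $n_j\cdot x\ge1$.

The function $U:=\max_jf_j$ is negative on $\Pi$ and zero on $D\setminus\Pi$. Extend it by zero to $B$. It is a subsolution for $H|_B$, since it is locally a maximum of $C^1$ solutions. It is a supersolution because its Lipschitz constant is at most $r_0$.

Let $\pi$ be the orthogonal projection onto $B$. As $B$ is rational, $\pi(\Z^d)$ is a lattice of $B$. For small $\varepsilon$, the terms of
\[
V(x):=\sum_{\lambda\in\pi(\Z^d)}\varepsilon\,U\Big(\frac{\pi x-\lambda}{\varepsilon}\Big)
\]
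have disjoint supports. The subgradients and supergradients of $V$ lie in $B$, so $V$ is a nonconstant periodic standing wave.
\end{proof}

\subsection{The criterion in the plane}

\begin{thm}\label{thm:plane}
Let $d=2$ and let $H$ be real analytic near the origin. The decay property fails if and only if condition (L) or condition (W) of Section \ref{sec:main} holds.
\end{thm}

\begin{proof}
If (L) holds for the line spanned by $l\in\Z^2\setminus\{0\}$, then $\varepsilon\sin(2\pi\,l\cdot x)$ is a standing wave for small $\varepsilon$. If (W) holds, Theorem \ref{thm:onesign} applies with $B=\R^2$.

Conversely, suppose that decay fails. Let $V$ be a nonconstant periodic standing wave, with sets of maxima and minima $M^+$ and $M^-$. Choose $\psi\in C^\infty(\T^2)$, positive on $M^+$ and negative on $M^-$, for which $0$ is a regular value. The set $\{\psi=0\}$ is a finite union of disjoint smooth simple closed curves, and it misses $M^+\cup M^-$.

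\emph{Case 1: one of the curves is not contractible.} Its complement is an annulus that contains $M^+$ and $M^-$. This annulus lifts to an open strip $\Sigma\subset\R^2$ that is invariant under translation by some $l\in\Z^2\setminus\{0\}$ and bounded in the direction $e\perp l$. On $\partial\Sigma$, the function $V$ stays a positive distance away from its maximum and minimum values. So, for small $|s|$, the $l$-periodic function $V(x)-s\,e\cdot x$ attains its maximum and its minimum over $\overline\Sigma$ at points of $\Sigma$. Hence $H(se)=0$, which is (L).

\emph{Case 2: all the curves are contractible.} Each one bounds a closed disc, and any two of these discs are nested or disjoint. The complement of their union is connected, so $\psi$ has one sign on it. Therefore one of the discs meets $M^-$ or $M^+$. Suppose it meets $M^-$, and lift it to $\R^2$. For all small $p$, the function $V(x)-p\cdot x$ attains its minimum over the disc at an interior point. So $H\ge0$ near the origin. If the disc meets $M^+$, we get $H\le0$ instead.

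In either event, Theorem \ref{thm:onesign} provides a rational subspace $B$ in which $Z$ surrounds the origin. If $B=\R^2$, this is (W). If $B$ is a line, the zeros of $H|_B$ accumulate at the origin, and analyticity gives (L).
\end{proof}

\subsection{An explicit standing wave}
For the polynomial \eqref{eq:Hstar}, a wave can be written down. With $b_+=\max\{b,0\}$, let
\[
\phi(a,b):=a+2-\sqrt{(a+2)^2+\big((1-b)_+\big)^2},\qquad a>-2.
\]
This function is of class $C^1$ and satisfies $|\nabla\phi-e_1|=1$, that is, $|\nabla\phi|^2=2\partial_a\phi$. It is negative for $b<1$ and zero for $b\ge1$. On $(-2,2)^2$, put
\begin{equation}\label{eq:Ustar}
U_*(x):=\max\big\{\phi(x_1,x_2),\ \phi(x_1,-x_2),\ \phi(x_2,x_1),\ \phi(x_2,-x_1)\big\}.
\end{equation}
Then $U_*$ is negative on the square $(-1,1)^2$ and zero outside it, and we extend it by zero to $\R^2$. Each of the four entries is a $C^1$ solution of $H_*(\nabla f)=0$, so $U_*$ is a subsolution. It is a supersolution because $H_*\ge0$.

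\begin{cor}
The Hamiltonian $H_*$ is affine on no segment, and $\{p:\tau+\xi\cdot\nabla H_*(p)=0\}$ is a null set for every $(\tau,\xi)\ne0$. Nevertheless, $H_*$ does not have the decay property. It also has equi-Lipschitz periodic standing waves $V_n\to0$ whose gradients have no convergent subsequence in $L^1(\T^2)$.
\end{cor}

\begin{proof}
The first sentence holds because $H_*$ is a polynomial of degree eight on every line. For the rest, take $V_n(x)=\frac1{4n}\sum_{l\in\Z^2}U_*(4(nx-l))$. Then $V_n\to0$ uniformly, while $\int_{\T^2}|\nabla V_n|=\frac1{16}\int_{\R^2}|\nabla U_*|>0$ for all $n$.
\end{proof}

\section{Solutions with several velocities}\label{sec:speeds}
We now show that the hypotheses of Theorem \ref{thm:conv} cannot be removed. The idea is to cut off a convex corner of a standing wave by a small facet, and to let a ripple travel on that facet. Write $x=(y,z)$ and $p=(r,\rho)$ in $\R^{d-1}\times\R$, and consider
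\begin{equation}\label{eq:HK}
H(r,\rho)=H_0(r)+K(r)\rho,\qquad H_0\ge0,\quad H_0(0)=K(0)=0,
\end{equation}
with $H_0$ and $K$ smooth. Note that \eqref{eq:norm} holds.

\subsection{Ripples on a facet}

\begin{lemma}\label{lem:ripple}
Let $U$ be a Lipschitz subsolution of $H_0(\nabla U)=0$ on $\T^{d-1}$. Let $D_1,\dots,D_N$ be small balls in $\T^{d-1}$ with disjoint closures and centers $y_j$. Suppose that there are compact convex sets $\Delta_j$, interior points $r_j$ of $\Delta_j$, and constants $c_j$, $C$ such that
\[
U(y)=U(y_j)+\max_{r\in\Delta_j}r\cdot(y-y_j)\ \text{ on }D_j,\qquad H_0(r_j)=0,\qquad|K-c_j|\le CH_0\ \text{ on }\Delta_j.
\]
For $y\in D_j$, define
\begin{equation}\label{eq:ripple}
u(t,y,z):=\max\Big\{U(y),\ U(y_j)+r_j\cdot(y-y_j)+\varepsilon\big(2+\sin2\pi(z-c_jt)\big)\Big\},
\end{equation}
and let $u(t,y,z):=U(y)$ elsewhere. For small $\varepsilon>0$, $u$ is a Lipschitz periodic solution for the Hamiltonian \eqref{eq:HK}.
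\end{lemma}

\begin{proof}
Since $H_0\ge0$, the function $U$ is a solution. Since $r_j$ is interior to $\Delta_j$, the second entry in \eqref{eq:ripple} exceeds the first only within a distance $O(\varepsilon)$ of $y_j$. So $u=U$ near $\partial D_j$, and it suffices to check the equation for $y\in D_j$.

The hypotheses imply $K(r_j)=c_j$, so the second entry is a classical solution. Hence $u$ is a subsolution. Let $(a,r,\rho)$ be a subgradient of $u$. As a function of $y$, $u$ is a maximum of affine functions with slopes in $\Delta_j$, so $r\in\Delta_j$. Also $|\rho|\le2\pi\varepsilon$, and $a=-c_j\rho$ because $u$ depends on $(t,z)$ only through $z-c_jt$. Therefore
\[
a+H(r,\rho)=H_0(r)+(K(r)-c_j)\rho\ge(1-2\pi\varepsilon C)H_0(r)\ge0.\qedhere
\]
\end{proof}

\subsection{Failure of convergence}

\begin{thm}\label{thm:speeds}
There are a Hamiltonian $H\in C^\infty(\R^2)$ and a polynomial Hamiltonian $H$ on $\R^3$ with the following property. For some Lipschitz periodic solution $u$ of \eqref{eq:HJ}, there are no $c\in\R^d$ and $\lambda\in\R$ such that $u(t,\cdot+tc)+\lambda t$ converges uniformly as $t\to\infty$.
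\end{thm}

\begin{proof}
Fix $N\ge2$ and distinct numbers $c_1,\dots,c_N$. We first arrange the hypotheses of Lemma \ref{lem:ripple}.

\emph{Dimension two.} Take $H_0=0$, $\Delta_j=[2j,2j+1]$ and $r_j=2j+\frac12$. Let $K$ be a smooth function with $K(0)=0$ and $K=c_j$ on $\Delta_j$. Let $U$ be any periodic piecewise linear function whose slope jumps from $2j$ to $2j+1$ at a point $y_j$, for each $j$.

\emph{Dimension three.} Choose disjoint nondegenerate closed triangles $\Delta_j$ in the set $\{r\in\R^2:|r|<\frac1{20},\ H_*(r)>0\}$, and let $r_j$ be their centroids. Let $E_j$ consist of $r_j$ and the three vertices of $\Delta_j$. Put
\[
H_0(r):=H_*(r)\prod_{j=1}^N\prod_{b\in E_j}|r-b|^2.
\]
By Hermite interpolation, there is a polynomial $K$ with $K(0)=0$ such that $K=c_j$ and $\nabla K=0$ on $E_j$. On $\Delta_j$, the function $H_0$ is bounded below by a positive multiple of $\operatorname{dist}(r,E_j)^2$, and $|K-c_j|$ is bounded above by such a multiple. So $|K-c_j|\le CH_0$ there.

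With $U_*$ as in \eqref{eq:Ustar}, define
\[
U_j(y):=\max\Big\{U_*(y),\ -\tfrac1{10}+\max_{r\in\Delta_j}r\cdot y\Big\},\qquad y\in[-1,1]^2,
\]
and $U_j:=0$ elsewhere. The second entry is at most $-\frac1{10}+\frac{\sqrt2}{20}<0$, so $U_j=U_*$ near the boundary of the square. That entry is a maximum of three affine functions whose slopes are zeros of $H_0$. Hence $U_j$ is a subsolution for $H_0$. Since $U_*(0)=2-\sqrt5<-\frac1{10}$, the function $U_j$ equals the second entry near $y=0$. For distinct points $y_j\in\T^2$ and small $\delta$, the periodic extension of $U(y)=\sum_j\delta\,U_j((y-y_j)/\delta)$ satisfies the hypotheses of the lemma.

\emph{Conclusion.} In either dimension, let $u$ be the solution \eqref{eq:ripple}. Suppose that $u(t,\cdot+tc)+\lambda t\to V$ uniformly. Since $u$ is bounded, $\lambda=0$. Choose $t_n\to\infty$ such that $t_nc$ and all the $t_nc_j$ tend to zero modulo integers. Evaluating at time $t+t_n$ and letting $n\to\infty$, we get $u(t,x+tc)=V(x)$ for all $t$ and $x$. So $\partial_tu+c\cdot\nabla u=0$ wherever $u$ is smooth.

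For $y$ near $y_j$, the function $u$ equals the second entry in \eqref{eq:ripple}. Writing $c=(c',c'')$, we obtain
\[
2\pi\varepsilon(c''-c_j)\cos2\pi(z-c_jt)+c'\cdot r_j=0\qquad\text{for all }z.
\]
Thus $c''=c_j$ for every $j$, which is impossible.
\end{proof}

\begin{remark}
If $c_1,\dots,c_N$ are rationally independent, the limit set of the solution \eqref{eq:ripple} is homeomorphic to $\T^N$, with the phases of the ripples as coordinates. So, for polynomial Hamiltonians, limit sets are single points in dimension two (after the normalization \eqref{eq:norm}), while in dimension three they can be tori of arbitrarily large dimension. $\sslash$
\end{remark}

\section{Appendix}
\textbf{Proof of Lemma \ref{lem:bony}.} Let $s_1$ be the largest number in $[0,s]$ such that $[X,X+s_1\xi]\subset E$, and suppose that $s_1<s$. For $\tau\ge s_1$ close to $s_1$, the point $X+\tau\xi$ has a nearest point $Y$ in $E$, and $X+\tau\xi-Y$ is either zero or a proximal normal at $Y$. The upper right derivative of the Lipschitz function $\tau\mapsto\operatorname{dist}(X+\tau\xi,E)^2$ is therefore at most $2\xi\cdot(X+\tau\xi-Y)\le0$. This function vanishes at $s_1$, so it vanishes slightly beyond $s_1$. That contradicts the choice of $s_1$. \null\hfill\qedsymbol

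\medskip
\noindent\textbf{Proof of Lemma \ref{lem:contact}.} Taking $Y=X_0$, and then $X=X_0$, in \eqref{eq:contact}, we see that $P$ is a supergradient of $u$ and a subgradient of $v$ at $X_0$. Hence $G(P)=0$. Taking $X=Y$, we see that $u\le v$.

Let $E=\{X\in O:u(X)=v(X)\}$, and let $n$ be a proximal normal to $E$ at $X_1$. We claim that $\nu\cdot n\ge0$. For small $\delta$, the closed ball $D$ with center $X_1+\delta n$ and radius $\delta|n|$ meets $E$ only at $X_1$, and a slightly larger concentric closed ball $D'$ lies in $O$. Put $\varphi(X)=\delta^2|n|^2-|X-X_1-\delta n|^2$, and let $(X_\varepsilon,Y_\varepsilon)$ maximize
\[
u(X)-v(Y)-P\cdot(X-Y)-2C|X-Y|^2+\varepsilon\varphi(X)
\]
over $D'\times D'$. This function vanishes at $(X_1,X_1)$, so its maximum is nonnegative, and \eqref{eq:contact} gives
\[
C|X_\varepsilon-Y_\varepsilon|^2\le\varepsilon\varphi(X_\varepsilon).
\]
Thus $X_\varepsilon\in D$ and $X_\varepsilon-Y_\varepsilon\to0$ as $\varepsilon\to0$. At any limit point of $X_\varepsilon$ we have $u\ge v$, so that point lies in $D\cap E=\{X_1\}$. In particular, the maximum is interior for small $\varepsilon$.

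With $Q_\varepsilon=P+4C(X_\varepsilon-Y_\varepsilon)$, the viscosity inequalities read
\[
G\big(Q_\varepsilon-\varepsilon\nabla\varphi(X_\varepsilon)\big)\le0\le G(Q_\varepsilon).
\]
We subtract, divide by $\varepsilon$ and let $\varepsilon\to0$. Since $G$ is of class $C^1$ and $Q_\varepsilon\to P$, this gives $\nabla G(P)\cdot\nabla\varphi(X_1)\ge0$. As $\nabla G(P)=\nu$ and $\nabla\varphi(X_1)=2\delta n$, the claim follows.

By Lemma \ref{lem:bony} with $\xi=-\nu$, the segment $[X_0,X_0-s\nu]$ lies in $E$. For $X,Y\in E$, inequality \eqref{eq:contact}, used in both orders, gives $|u(X)-u(Y)-P\cdot(X-Y)|\le C|X-Y|^2$. So $u(X_0-s\nu)$ has derivative $-P\cdot\nu$ with respect to $s$, which completes the proof. \null\hfill\qedsymbol

\end{document}
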